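\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{Question}[theorem]{Question}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\RR}{\mathsf R}
\newcommand{\dk}{d_{\mathbb K}}
\newcommand{\jt}{\mathrm{JT}}
\newcommand{\J}{\mathrm J}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title{On coarse geometry of generalized James tree spaces}
\author{Claude}
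\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generalized James tree space is coarsely universal if and only if it contains a linear copy of $c_0$, and we determine exactly when it contains the Kalton graphs equi-coarsely. This answers two questions of Jackson, Krause and Sar\i\ and corrects one of their theorems. The obstruction to universality is a second order version of Kalton's property $\Q$. We introduce such properties of every order and show that they are coarse and uniform invariants. As an application, a coarse embedding of a space of nontrivial type cannot lower its degree of non-reflexivity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Banach space is \emph{coarsely universal} if every separable metric space coarsely embeds into it. By Aharoni's theorem \cite{A}, it is enough that $c_0$ does. In this paper we decide which of the generalized James tree spaces $\jt(e_i)$ of Bellenot, Haydon and Odell \cite{BHO} are coarsely universal, and which of them contain Kalton's interlacing graphs.

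Kalton \cite{K} proved that Lipschitz maps from these graphs into a reflexive space concentrate on large subgraphs. This is his property $\Q$, and it rules out universality. By a separate uncountability argument he showed that a coarsely universal space has a nonseparable iterated dual. Lancien, Petitjean and Proch\'azka \cite{LPP} showed that the graphs do not equi-coarsely embed into the James space $\J$, although $\J$ fails $\Q$. The graphs do embed into some separable duals \cite{LPP,BLPP}, and Sar\i\ \cite{S} has recently shown that $c_0$ itself coarsely embeds into one. So being a separable dual is no obstruction, and non-universality has to come from finer structure.

Jackson, Krause and Sar\i\ \cite{JKS} proved non-universality for dual spaces with a conditional spreading basis and for the generalized James spaces $\J(e_i)$ which do not contain $c_0$. Their proofs use uncountable families of maps and give no concentration inequality. They also showed that the Kalton graphs do not equi-coarsely embed into the classical James tree space, and they raised two questions. Can $\jt(e_i)$ be coarsely universal when its node basis is boundedly complete \cite[Question 44]{JKS}? When does it contain the Kalton graphs equi-coarsely \cite[Question 30]{JKS}?

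Our approach to the first question is as follows. Split a tuple of integers into two successive halves $p<q$, and let $f$ be Lipschitz on the Kalton graph. In the spaces above the differences $f(p,q)-f(p',q')$ can be large. We consider instead the \emph{mixed difference}
$$f(p,q)-f(p',q)-f(p,q')+f(p',q'),\qquad p<p'<q<q'.$$
A space has property $\Q^{(2)}$ if this is bounded, on a large subgraph, by a fixed multiple of the Lipschitz constant. Splitting into $d$ parts gives a property $\Q^{(d)}$. The definition uses the linear structure of the target. Nevertheless, \emph{each $\Q^{(d)}$ is inherited through coarse and uniform embeddings of Banach spaces} (Theorem \ref{invariance}).

Our main result is that \emph{every $\jt(e_i)$ which does not contain $c_0$ has $\Q^{(2)}$, and hence is not coarsely universal} (Theorem \ref{main}). Nothing is assumed about $(e_i)$. The same inequality holds in spaces with a spreading basis and no copy of $c_0$ (Theorem \ref{spreading}) and in quasi-reflexive spaces (Theorem \ref{degree}). It excludes much more than $c_0$: \emph{none of these spaces coarsely contains the $\J$-valued James space $\J(\J)$}, all of whose iterated duals are separable. Moreover, \emph{if $Y$ has nontrivial type and coarsely embeds into one of them, then $Y^{**}/Y$ is reflexive}. Corollary \ref{rigidity} gives this rigidity for every degree of non-reflexivity in the sense of Davis, Johnson and Lindenstrauss \cite{DJL}. The case of degree one is Kalton's theorem.

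For the second question we attach to $\jt(e_i)$ a numerical sequence $\lambda(m)$, computed from the norm of $[e_i]$. \emph{The Kalton graphs embed equi-coarsely if and only if $\lambda(m)/m\to0$, and with uniformly bounded distortion if and only if $\lambda$ is bounded} (Theorem \ref{graphs}). Theorem 31 of \cite{JKS} asserts that they never embed equi-coarsely if the asymptotic structure of $[e_i]$ does not contain the spaces $\ell_\infty^n$. That statement needs a further hypothesis: \emph{the graphs embed with distortion at most $2$ into a James tree space over $\ell_2\oplus\ell_4$} (Example \ref{counter}). Corollary \ref{corrected} supplies the missing condition, which is necessary and sufficient.

We use several earlier ideas. The iterated weak$^*$ limits in Section \ref{s:degree} are Kalton's, and the biorthogonal arrays there are a form of the $k$-structures of \cite{DJL}. The decomposition \eqref{decomp} appears in \cite{LPP} and underlies the asymptotic linearization of \cite{JKS}. The idea of reducing a map to finitely many branches is also from \cite{JKS}, though we do not use their reduction theorem. No Ramsey ultrafilters are needed.

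\section{Preliminaries}

\subsection{Embeddings and the Kalton graphs}
All spaces are real. For a map $\phi$ between metric spaces, let $\omega(t)$ be the supremum of $d(\phi x,\phi y)$ over $d(x,y)\le t$, and let $\rho(t)$ be the infimum over $d(x,y)\ge t$. The map is a \emph{coarse embedding} if $\omega$ is finite and $\rho(t)\to\infty$. It is a \emph{uniform embedding} if $\omega(0+)=0$ and $\rho(t)>0$ for $t>0$. A family of coarse embeddings is \emph{equi-coarse} if the bounds are uniform over the family.

Let $[M]^k$ denote the increasing $k$-tuples from $M\subseteq\N$. The \emph{Kalton graph} on $[\N]^k$ joins distinct tuples with $n_1\le m_1\le n_2\le\dots\le n_k\le m_k$. By \cite[Section 2.2]{LPP} its path metric is
\begin{equation}\label{metric}
\dk(\vec n,\vec m)=\max\big\{\,\big||\vec n\cap I|-|\vec m\cap I|\big| : I\subseteq\N\text{ an interval}\big\}.
\end{equation}
Using only initial intervals in \eqref{metric} loses a factor of at most $2$. For infinite $M$, the graph $[M]^k$ is isometric to $[\N]^k$. A map on $[\N]^k$ is Lipschitz exactly when it is bounded. Passing to the subtuple in a fixed set of positions is $1$-Lipschitz.

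\subsection{Iterated limits}
Fix a nonprincipal ultrafilter $\U$ on $\N$. A limit over increasing tuples always means $\lim_{n_1,\U}\cdots\lim_{n_k,\U}$, so the largest variable goes to the limit first. Adding unused variables does not change such a limit. A statement holds for \emph{almost all} tuples if its indicator has limit $1$. If finitely many statements hold for almost all tuples, then they hold for all tuples from some infinite set $M$, whose elements can be chosen one at a time.

For a bounded map $f:[\N]^k\to X$ put
$$\|f\|_\U=\lim_{\vec n}\|f(\vec n)\|,\qquad
\delta(f)=\lim_{m_1<n_1<\dots<m_k<n_k}\|f(\vec n)-f(\vec m)\|.$$
Both are seminorms, and $\delta(f)\le\Lip(f)$. The next lemma is the averaging argument of Brunel and Sucheston \cite{BS}.

\begin{lemma}\label{delete}
Let $v<p<p'<w$ range over tuples of fixed lengths, with $|p|=|p'|$. If $G$ and $H$ are bounded maps into $X$, then
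$$\lim\|G(v,w)\|\le\lim\|G(v,w)+H(v,p,w)-H(v,p',w)\|.$$
\end{lemma}

\begin{proof}
Take $v<p^0<\dots<p^r<w$ and average the vectors on the right over the $r$ pairs $(p^{i-1},p^i)$. The average is within $2\sup\|H\|/r$ of $G(v,w)$. Take the iterated limit, and then let $r\to\infty$.
\end{proof}

\section{Concentration of higher order}

Write a point of $[\N]^{dk}$ as $(p_1,\dots,p_d)$, where $p_1<\dots<p_d$ are $k$-tuples, called \emph{windows}. For $f:[\N]^{dk}\to X$ define $\Delta_df:[\N]^{2dk}\to X$ by
$$\Delta_df(p_1^0,p_1^1,\dots,p_d^0,p_d^1)=\sum_{\epsilon\in\{0,1\}^d}(-1)^{\epsilon_1+\dots+\epsilon_d}f(p_1^{\epsilon_1},\dots,p_d^{\epsilon_d}).$$
Note that $\Lip(\Delta_df)\le2^d\Lip(f)$.

\begin{definition}
A Banach space $X$ has \emph{property $\Q^{(d)}$} if there is $C$ such that for every $k$ and every Lipschitz $f:[\N]^{dk}\to X$ there is an infinite $M$ with $\|\Delta_df\|\le C\Lip(f)$ on $[M]^{2dk}$.
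\end{definition}

Up to a change of $C$, this is equivalent to $\|\Delta_df\|_\U\le C\Lip(f)$ for all $k$ and $f$. To see this, restrict $f$ to an infinite set on which $\|\Delta_df\|$ is close to its limit. Property $\Q^{(1)}$ is Kalton's $\Q$.

\begin{theorem}\label{invariance}
Suppose $Y$ has $\Q^{(d)}$. If a Banach space $X$ coarsely embeds into $Y$, or its unit ball $B_X$ uniformly embeds into $Y$, then $X$ has $\Q^{(d)}$.
\end{theorem}

The proof replaces $\Q^{(d)}$ by an inequality between distances, obtained by shifting the windows. Fix a bounded map $F:[\N]^{dL}\to X$ and a \emph{step} $s\in\N$. For $q=(n_1,\dots,n_{L+rs})$ and $0\le l\le r$, let $q[l]=(n_{ls+1},\dots,n_{ls+L})$. For a real polynomial $P=\sum_\nu P_\nu z^\nu$ in $z_1,\dots,z_d$ of degree at most $r$ in each variable, put
$$(PF)(q_1,\dots,q_d)=\sum_\nu P_\nu F(q_1[\nu_1],\dots,q_d[\nu_d]),\qquad |P|_F=\|PF\|_\U .$$
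Since unused variables do not matter, the seminorm $|P|_F$ is independent of $r$, and $|z_jP|_F=|P|_F$. With $\|P\|_1=\sum|P_\nu|$, and the same step throughout, we have
$$|QP|_F\le\|Q\|_1|P|_F,\qquad |Q|_{PF}=|QP|_F,\qquad \Lip(PF)\le\|P\|_1\Lip(F).$$
In particular $|\cdot|_F$ extends to a continuous shift invariant seminorm on the Laurent series with $\|P\|_1<\infty$. Observe that $|1-z_1|_F$ and $|z_j-z_1|_F$ are limits of distances between two values of $F$.

\begin{lemma}\label{shift}
$|1-z_1|_F\le2\|\Delta_dF\|_\U+2^d\max_j|z_j-z_1|_F$.
\end{lemma}

\begin{proof}
If every $l_j\ge L$, then $q_j[0]<q_j[l_j]$, so $|\prod_j(1-z_j^{l_j})|_F=\|\Delta_dF\|_\U$. Put $A_j=r^{-1}\sum_{l=L}^{L+r-1}z_j^l$. By convexity, $|\prod_j(1-A_j)|_F\le\|\Delta_dF\|_\U$. Also
$$|(1-z_1)A_j|_F\le|(1-z_j)A_j|_F+|(z_j-z_1)A_j|_F\le\tfrac2r\|F\|_\U+|z_j-z_1|_F .$$
Multiply the identity
$$1=\prod_{j=1}^d(1-A_j)+\sum_{j=1}^dA_j\prod_{i<j}(1-A_i)$$
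by $1-z_1$, apply these two estimates, and let $r\to\infty$.
\end{proof}

\begin{lemma}\label{test}
If $X$ fails $\Q^{(d)}$ and $\eta>0$, then there are a map $F:[\N]^{dL}\to X$ and a step such that $\|F\|_\U=1$, $\Lip(F)<\eta$, and $|1+z_j|_F<\eta$ for all $j$.
\end{lemma}

\begin{proof}
Choose $0<\theta<1$ with $\theta^{-1}-\theta<\eta$, and let
$$P=\sum_{\nu\in\Z^d}(-\theta)^{|\nu_1|+\dots+|\nu_d|}z^\nu .$$
Since $X$ fails $\Q^{(d)}$, there is a Lipschitz $f:[\N]^{dk}\to X$ such that $g=\Delta_df$ satisfies $\|P\|_1\Lip(g)<\eta\|g\|_\U$. Regard $g$ as having $d$ windows of length $2k$, and use the step $2k$.

Distinct shifts of a window are now disjoint. As a function of any one window $(p,p')$, the map $g$ has the form $H(p)-H(p')$. By Lemma \ref{delete}, removing from a polynomial all terms with a given value of $\nu_j$ does not increase $|\cdot|_g$. By iteration and continuity, the same is true for series and for any set of values of $\nu_j$.

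It follows that $|P|_g\ge|1|_g=\|g\|_\U$. Next, $(1+z_j)P$ is obtained from $P$ by multiplying the terms with $\nu_j\ge1$ by $1-\theta^{-1}$ and the others by $1-\theta$. Hence
$$|(1+z_j)P|_g\le(\theta^{-1}-\theta)|P|_g<\eta|P|_g,\qquad \|P\|_1\Lip(g)<\eta|P|_g .$$
Truncating $P$ and multiplying by a monomial gives a polynomial $P'$ with $|(1+z_j)P'|_g<\eta|P'|_g$ and $\|P'\|_1\Lip(g)<\eta|P'|_g$. Take $F=P'g/|P'|_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
By Lemma \ref{shift} there is $C$ such that every bounded $G:[\N]^{dL}\to Y$ satisfies, for every step,
\begin{equation}\label{metricQ}
|1-z_1|_G\le C\max\big\{\Lip(G),\ \max_j|z_j-z_1|_G\big\}.
\end{equation}
Suppose $X$ fails $\Q^{(d)}$, and take $F$ from Lemma \ref{test} with $\eta<1$. Then $|z_j-z_1|_F<2\eta$ and $|1-z_1|_F>2-\eta>1$.

If $\phi:X\to Y$ is a coarse embedding, apply \eqref{metricQ} to $G=\phi\circ(F/\eta)$. This gives $\rho(1/\eta)\le C\omega(2)$, which is false for small $\eta$.

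If $\phi:B_X\to Y$ is a uniform embedding, let $\pi:X\to B_X$ be the radial retraction. It is $2$-Lipschitz and fixes almost all values of $F/2$. With $G=\phi\circ\pi\circ(F/2)$ we get $\rho(1/2)\le C\omega(\eta)$, which is again false for small $\eta$.
\end{proof}

For a Banach space $Y$, let $\J(Y)$ be the completion of the finitely supported sequences in $Y$ under the norm
$$\|(y_n)\|=\sup\Big(\sum_j\Big\|\sum_{n\in I_j}y_n\Big\|^2\Big)^{1/2},$$
where the supremum is over finite families of disjoint intervals. Put $Z_0=\R$ and $Z_d=\J(Z_{d-1})$. Thus $Z_1=\J$ and $Z_2=\J(\J)$.

\begin{prop}\label{Zd}
The spaces $Z_d$ and $c_0$ fail $\Q^{(d)}$.
\end{prop}

\begin{proof}
In $\J(Y)$ we have $\|x\otimes y\|=\|x\|_\J\|y\|$. For $k$-tuples, $\|1_p\|_\J=k$. Also $\|1_p-1_{p'}\|_\J$ is at most $\sqrt{2k}$ if $p,p'$ are adjacent, and at least $k$ if $p<p'$. So $f=k^{-d}1_{p_1}\otimes\dots\otimes1_{p_d}$ has $\Lip(f)\le d\sqrt{2/k}$ and $\|\Delta_df\|\ge1$ everywhere. The claim for $c_0$ follows from Theorem \ref{invariance} and Aharoni's theorem.
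\end{proof}

\section{Degrees of non-reflexivity and rigidity}\label{s:degree}

Following \cite{DJL}, put $\RR X=X^{**}/X$, $\RR^0X=X$ and $\RR^dX=\RR(\RR^{d-1}X)$. Thus $\RR^2X=0$ means that $X^{**}/X$ is reflexive. We write $X^{(n)}$ for the $n$th dual.

\begin{theorem}\label{degree}
If $\RR^dX=0$, then $X$ has $\Q^{(d)}$. If $X$ has type $p>1$, the converse holds.
\end{theorem}

\begin{proof}
For bounded $g:[\N]^k\to X$, let $\partial g:[\N]^{k-1}\to X^{**}$ be the weak$^*$ limit in the last variable. Then $\partial^kg\in X^{(2k)}$. Choose norm one functionals $g^*(\vec n)$ norming $g(\vec n)$. Taking the limits two at a time gives
$$\lim_{n_1<m_1<\dots<n_k<m_k}\langle g^*(\vec n),g(\vec m)\rangle=\langle\partial^kg^*,\partial^kg\rangle .$$
This yields Kalton's estimate $\|g\|_\U\le\Lip(g)+\|\partial^kg\|$. So for the first assertion it suffices to prove
\begin{equation}\label{vanish}
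\RR^dX=0\ \Longrightarrow\ \partial^{2dk}\Delta_df=0\quad\text{for all bounded }f:[\N]^{dk}\to X.
\end{equation}

We use induction on $d$, the case $d=0$ being trivial. Taking biduals preserves short exact sequences, and by the nine lemma so does $\RR$. Hence the condition $\RR^jX=0$ is stable under extensions. Suppose $\RR^dX=0$. Since $X^{**}$ is an extension of $X$ by $\RR X$, we get $\RR^dX^{(2i)}=0$ for all $i$. Let $\iota_X:X\to X^{(2k)}$ be the composite of the canonical embeddings, and let $\pi$ be the quotient map onto $Z=X^{(2k)}/\iota_XX$. The space $Z$ has a finite filtration with quotients $\RR(X^{(2i)})$, $i<k$. Therefore $\RR^{d-1}Z=0$.

Put $f'=\partial^kf$, a function of the first $d-1$ windows. Taking the limits in $p_d^1$ and then in $p_d^0$ gives
$$\partial^{2k}\Delta_df=D\circ\Delta_{d-1}f',\qquad D=(\iota_X)^{(2k)}-\iota_{X^{(2k)}}:X^{(2k)}\to X^{(4k)}.$$
The canonical embeddings are natural, so $D\iota_X=0$. Thus $D=D'\pi$ for a bounded operator $D'$, and $\partial^{2k}\Delta_df=D'\circ\Delta_{d-1}(\pi f')$. For every bounded operator $A$ we have $\partial(Ag)=A^{**}\partial g$. So the induction hypothesis, applied to the $Z$-valued map $\pi f'$, gives \eqref{vanish}.

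Now suppose $\RR^dX\ne0$. We claim there are bounded maps $x:[\N]^d\to X$ and $x^*:[\N]^d\to X^*$ such that, whenever $\max(i_r,j_r)<\min(i_{r+1},j_{r+1})$ for all $r<d$,
\begin{equation}\label{array}
\langle x^*(\vec\jmath\,),x(\vec\imath\,)\rangle=
\begin{cases}1&\text{if }j_r\le i_r\text{ for all }r,\\0&\text{otherwise.}\end{cases}
\end{equation}
This is clear for $d=0$. Given such maps of order $d-1$ for $\RR X$, lift them to bounded maps $\xi$ into $X^{**}$ and $\xi^*$ into $X^\perp\subseteq X^{***}$. At stage $n$ we use Helly's lemma twice, for all $\vec\imath,\vec\jmath\subseteq[1,n)$. First choose $x^*(\vec\jmath,n)\in X^*$ agreeing with $\xi^*(\vec\jmath\,)$ on these $\xi(\vec\imath\,)$ and on all previously chosen values of $x$. Then choose $x(\vec\imath,n)\in X$ agreeing with $\xi(\vec\imath\,)$ on all values of $x^*$ chosen so far. The norms need increase by at most $1$, and \eqref{array} follows.

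Put
$$f(p_1,\dots,p_d)=k^{-d}\sum_{\vec\imath\in p_1\times\dots\times p_d}x(\vec\imath\,).$$
Testing against $x^*(\min p_1^1,\dots,\min p_d^1)$ shows that $\|\Delta_df\|\ge1/\sup\|x^*\|$ everywhere.

Assume $X$ has type $p>1$. For $r\le d$ and $l\le k$, consider the following functions of the increasing tuple $(i_1,\dots,i_{r-1},n_1,\dots,n_{2l},i_{r+1},\dots,i_d)$:
$$y_t=x(\dots,i_{r-1},n_{2t-1},i_{r+1},\dots)-x(\dots,i_{r-1},n_{2t},i_{r+1},\dots),\qquad t\le l.$$
Lemma \ref{delete} gives $\|\sum y_t\|_\U\le2\|\sum\pm y_t\|_\U$ for every choice of signs. Averaging over the signs gives $\|\sum y_t\|_\U<Ck^{1/p}$, with $C$ independent of $k$. Choose an infinite $M$ on which these finitely many bounds hold for all tuples.

To compare adjacent tuples from $M$, pass from the smaller to the larger one window at a time, starting with the last. After cancellation, each change in $f$ is $k^{-1}$ times an average of sums $\sum y_t$. So $f$ is $dCk^{1/p-1}$-Lipschitz on $[M]^{dk}$. Letting $k\to\infty$, we see that $X$ fails $\Q^{(d)}$.
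\end{proof}

Theorems \ref{invariance} and \ref{degree} give the following.

\begin{corollary}\label{rigidity}
Let $Y$ have $\Q^{(d)}$; for instance, let $\RR^dY=0$. If $X$ has nontrivial type, and $X$ coarsely embeds or $B_X$ uniformly embeds into $Y$, then $\RR^dX=0$.
\end{corollary}

\begin{remark}
The spaces $Z_d$ separate consecutive orders. Passing to tail sums identifies $\J(Y)$ with the null sequences in $Y$ of finite square variation. The coordinate decomposition of this space has an upper $\ell_2$ estimate, so it is shrinking. As in the scalar case, the bidual therefore consists of all sequences in $Y^{**}$ of finite square variation. These converge, so $\J(Y)^{**}=\J(Y^{**})\oplus Y^{**}$. By induction, $Z_d^{**}$ is the direct sum of the canonical copy of $Z_d$ and finitely many spaces $Z_i$ with $i<d$. Hence all iterated duals of $Z_d$ are separable, and $\RR^{d+1}Z_d=0$. Thus $Z_d$ has $\Q^{(d+1)}$ but not $\Q^{(d)}$.
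\end{remark}

\section{Concentration in spaces with spreading bases}

Let $X$ have a boundedly complete basis, and let $f:[\N]^k\to X$ be bounded. Let $f_i(n_1,\dots,n_i)$ be the coordinatewise limit of $f$ in the last $k-i$ variables. These are bounded maps into $X$. With $h_i=f_i-f_{i-1}$ we have
\begin{equation}\label{decomp}
f(\vec n)=f_0+\sum_{i=1}^kh_i(n_1,\dots,n_i),\qquad \lim_{n_i}h_i=0\ \text{ coordinatewise}.
\end{equation}
For $x^*\in X^*$ put $a_i(f)(x^*)=\lim_{n_1<\dots<n_i}x^*(h_i)$. Both $f_0$ and $a_i(f)$ are linear in $f$.

\begin{lemma}\label{cancel}
If $g=\Delta_2f$, then $g_0=0$ and $a_i(g)=0$ for all $i$.
\end{lemma}

\begin{proof}
If $\tilde f(\vec n)=f(n_{j_1},\dots,n_{j_k})$, then $\tilde f_0=f_0$, $a_{j_i}(\tilde f)=a_i(f)$, and the other $a_j(\tilde f)$ vanish. The four signs in $\Delta_2f$ sum to zero. Each variable occurs in exactly two of the four terms, in the same position and with opposite signs.
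\end{proof}

The next theorem strengthens \cite[Theorem 21]{JKS}. It is also a simple model for the argument in the following section.

\begin{theorem}\label{spreading}
If $X$ has a normalized $1$-spreading basis and does not contain $c_0$, then $X$ has $\Q^{(2)}$.
\end{theorem}

\begin{proof}
Spaces with an unconditional basis are covered by Theorem \ref{main} below, so assume the basis is conditional. Then the summing functional $\sigma$ is bounded, the basis is boundedly complete, and block sequences in $\ker\sigma$ are suppression $1$-unconditional \cite[Theorem 2.3 and Lemma 2.4]{FOSZ}.

Let $g=\Delta_2f$. By Lemma \ref{cancel}, $g=\sum h_i$ with $\lim\sigma(h_i)=0$. Fix $\ep>0$. Let $l\le n_i$ be the largest integer such that the first $l$ terms of the expansion of $h_i(n_1,\dots,n_i)$ have a sum of norm at most $\ep$. Remove these terms and a tail of norm at most $\ep$, and adjust coordinate $l+1$ to make the coordinates sum to zero. This gives finitely supported $h_i'\in\ker\sigma$ with $\|h_i-h_i'\|_\U\le2\ep(1+\|\sigma\|)$, whose supports tend to infinity with $n_i$ along $\U$.

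For almost all $m_1<n_1<m_2<n_2<\cdots$, the vectors $h_1'(m_1),h_1'(n_1),h_2'(m_1,m_2),\dots$ are successive blocks. Hence $\|\sum h_i'\|_\U\le\delta(\sum h_i')$. Letting $\ep\to0$ gives $\|g\|_\U\le\delta(g)\le4\Lip(f)$.
\end{proof}

\section{Coarse non-universality of generalized James tree spaces}

We allow any countable tree with finite predecessor sets. Thus $T=(\N,\preceq)$ is a partial order in which $s\preceq t$ implies $s\le t$, and the predecessors of each node form a chain. A \emph{segment} is an order-convex chain. A \emph{branch} is an infinite maximal chain, and $\Gamma$ is the set of branches. Every infinite segment is a tail of exactly one branch.

Let $(e_i)$ be a normalized basis of a space $E$. For $x\in\R^T$ and a finite segment $S$, put $S(x)=\sum_{t\in S}x(t)$. Define
$$\|x\|=\sup\Big\|\sum_jS_j(x)e_{\min S_j}\Big\|_E ,$$
where the supremum is over finite families of disjoint finite segments. The space $\jt(e_i)$ is the closure of the finitely supported vectors in this norm. The binary tree gives the spaces considered in \cite{BHO,JKS}. A single branch gives $\J(e_i)$, and an antichain gives all spaces with an unconditional basis.

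Segments can be dropped from a family, so replacing the norm of $E$ by $\sup_\pm\|\sum\pm c_ie_i\|$ only renorms $\jt(e_i)$. We therefore assume that $(e_i)$ is $1$-unconditional. The unit vectors $(u_t)$ form a monotone basis, the \emph{node basis}. Infinite segments define norm one functionals on $\jt(e_i)$, and allowing them in the supremum does not change the norm.

\begin{theorem}\label{main}
For $X=\jt(e_i)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ does not contain a linear copy of $c_0$.
\item[(ii)] The node basis is boundedly complete.
\item[(iii)] $X$ has $\Q^{(2)}$.
\item[(iv)] $\J(\J)$ does not coarsely embed into $X$.
\item[(v)] $c_0$ does not coarsely embed into $X$.
\item[(vi)] $B_{c_0}$ does not uniformly embed into $X$.
\end{enumerate}
In this case $\|\Delta_2f\|_\U\le4\Lip(f)$ for every Lipschitz $f:[\N]^{2k}\to X$.
\end{theorem}

\subsection{Two consequences of the absence of $c_0$}
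In this subsection and the next, $X=\jt(e_i)$ does not contain $c_0$. By \cite{BP}, a sequence in $X$ whose finite subsums are uniformly bounded tends to zero.

A subsegment of $S$ is a difference of two initial parts of $S$. So if the $S_j$ are disjoint finite segments and $S_j'\subseteq S_j$ are segments, possibly empty, then
\begin{equation}\label{sub}
\Big\|\sum_jS_j'(x)e_{\min S_j}\Big\|_E\le2\|x\|.
\end{equation}

\begin{lemma}\label{bc}
Every $x\in\R^T$ with $\|x\|<\infty$ belongs to $X$. That is, the node basis is boundedly complete.
\end{lemma}

\begin{proof}
Let $\|x\|\le1$. We first show that $S_j(x)\to0$ whenever the $S_j$ are finite segments with $\min S_j\to\infty$. Suppose instead that $|S_j(x)|>\ep$ for all $j$. After passing to a subsequence, the $S_j$ are disjoint and their minima form an antichain or a chain.

In the first case any segment meets at most one $S_j$. By \eqref{sub}, the finite subsums of $(x1_{S_j})$ have norm at most $2$. This is impossible, since $\|x1_{S_j}\|>\ep$.

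In the second case the minima lie on a branch $b$. The minima of the nonempty segments $S_j\setminus b$ form an antichain. By the first case we may assume $S_j\subseteq b$, at the cost of halving $\ep$. The partial sums of $x$ along $b$ are bounded, so a subsequence of them converges. Hence there are successive finite segments $V_j\subseteq b$, each containing some $S_i$, with $|V_j(x)|\le2^{-j}$. A segment contains every $V_j$ it meets, except possibly the first and the last. By \eqref{sub}, the finite subsums of $(x1_{V_j})$ have norm at most $2+2+1$. This is again impossible.

Now suppose $x\notin X$. There are $\ep>0$ and successive finite intervals $I_j\subseteq\N$ with $\|x1_{I_j}\|>\ep$. By the above we can arrange that $|S(x)|\le2^{-j}/\max I_{j-1}$ for all segments $S\subseteq I_j$, $j\ge2$. Evaluate a finite subsum of $(x1_{I_j})$ on disjoint segments. By \eqref{sub}, the first block met by each segment accounts for a total of at most $2$. At most $\max I_{j-1}$ segments meet a block before $I_j$, so the remaining terms contribute at most $\sum2^{-j}\le1$. Thus these subsums are bounded, a contradiction.
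\end{proof}

For $a\in\R^\Gamma$ define
$$\|a\|_W=\sup\Big\|\sum_ja(b_j)e_{\min S_j}\Big\|_E ,$$
where the supremum is over finite families of disjoint infinite segments $S_j\subseteq b_j$. The branches $b_j$ are then distinct. Let $W=\{a:\|a\|_W<\infty\}$. The norm is a lattice norm, and it is lower semicontinuous under pointwise limits.

\begin{lemma}\label{W}
The finitely supported functions $c_{00}(\Gamma)$ are dense in $W$. More precisely, each $a\in W$ is a norm limit of its restrictions to finite sets.
\end{lemma}

\begin{proof}
Let $\|a\|_W\le1$. We first check that $a\in c_0(\Gamma)$. Suppose $|a(b_j)|>\ep$ for distinct branches $b_j$. We may assume that the sets $b_j$ converge pointwise to a chain $B$ and differ from it. Choose $t_j\in b_j$ outside $B\cup b_1\cup\dots\cup b_{j-1}$. Each $t_j$ lies on only finitely many of the $b_i$, so after passing to a subsequence the $t_j$ form an antichain. Let $y=\sum a(b_j)u_{t_j}\in\R^T$. Given disjoint segments meeting its support, cut each at its node $t_j$ and continue it along $b_j$. The new segments are disjoint, so $\|y\|\le1$. This contradicts Lemma \ref{bc}.

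If the lemma fails for $a$, there are $\ep>0$ and disjoint finite sets $\F_j\subseteq\Gamma$ with $\|a1_{\F_j}\|_W>\ep$. We pass to a subsequence and inductively choose nodes $t_b\in b$, $b\in\F_j$, far enough out that the vectors $y_j=\sum_{b\in\F_j}a(b)u_{t_b}$ satisfy:
\begin{itemize}
\item the $y_j$ are successive blocks and $\|y_j\|>\ep$;
\item for $b\in\F_j$, the node $t_b$ lies on no other branch in $\F_1\cup\dots\cup\F_j$;
\item $\max\supp(y_{j-1})\cdot\max_{\F_j}|a|\le2^{-j}$ for $j\ge2$.
\end{itemize}
The last condition can be met because $a\in c_0(\Gamma)$. By the second, the tails $V_b=\{t\in b:t\succeq t_b\}$ are pairwise disjoint. We show that $y=\sum y_j$ has $\|y\|\le3$, which contradicts Lemma \ref{bc}.

Take finitely many disjoint finite segments meeting $\supp y$. Each meets $\supp y_j$ at most once. By the third condition, cutting each segment at its first point in $\supp y$ changes the associated vector in $E$ by at most $1$ in norm. We are left with disjoint segments $S_b$ ending at $t_b$, and $S_b(y)=a(b)$.

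Suppose $S_{b'}$ meets $V_b$, where $b\ne b'$. Since $t_b\notin S_{b'}$, we have $\min S_{b'}\in V_b$, and so $t_b\prec t_{b'}$. For each $b'$ there is at most one such $b$. Therefore the intersection graph of the infinite segments $S_b\cup V_b$ is a forest, and they split into two families of disjoint segments. Hence $\|\sum a(b)e_{\min S_b}\|_E\le2$, as required.
\end{proof}

\subsection{The interlacing estimate}
Branches are functionals, so we may regard $a_i(f)$ as a function on $\Gamma$. In the notation of \eqref{decomp}, put
$$\alpha_i(n_1,\dots,n_{i-1})(b)=\lim_{n_i}b\big(h_i(n_1,\dots,n_i)\big).$$
Since $h_i$ tends to zero coordinatewise,
\begin{equation}\label{trace}
\lim_{n_i}S(h_i)=\begin{cases}\alpha_i(b)&\text{if $S$ is an infinite segment of $b$},\\0&\text{if $S$ is finite}.\end{cases}
\end{equation}
So $\alpha_i$ is a bounded map into $W$, and its pointwise limit $a_i(f)$ lies in $W$.

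\begin{prop}\label{estimate}
For every bounded $f:[\N]^k\to X$,
$$\|f\|_\U\le\delta(f)+\|f_0\|+\sum_{i=1}^k\|a_i(f)\|_W .$$
\end{prop}

\begin{proof}
We use two elementary facts. An ultrafilter limit commutes with a sum whose terms are dominated by a fixed summable family. If $1$-Lipschitz functions converge to a $1$-Lipschitz function on a dense set, then they converge to it everywhere.

Fix $\ep>0$. For each $\vec n$ choose a finite family of disjoint segments which nearly norms $f(\vec n)$. Write $S_t(\vec n)$ for the member with minimum $t$, and put $S_t(\vec n)=\emptyset$ if there is none. We can do this, and choose $c_t(\vec n)\ge0$ with $\|\sum_tc_t(\vec n)e_t^*\|\le1$, so that the numbers $\mu_t(\vec n)=c_t(\vec n)|S_t(\vec n)(f(\vec n))|$ satisfy
$$\|f(\vec n)\|-\ep\le\sum_t\mu_t(\vec n)\le\|f(\vec n)\|.$$
In place of a norming functional we use its truncation
$$\Theta_{\vec n}(x)=\sum_t\min\big\{\mu_t(\vec n),\ c_t(\vec n)|S_t(\vec n)(x)|\big\},\qquad x\in X.$$
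This function is subadditive and at most $\|x\|$, so it is $1$-Lipschitz. Also $\Theta_{\vec n}(f(\vec n))=\sum_t\mu_t(\vec n)$. By \eqref{decomp},
$$\|f(\vec n)\|-\ep\le\|f(\vec n)-f(\vec m)\|+\|f_0\|+\sum_i\Theta_{\vec n}\big(h_i(m_1,\dots,m_i)\big).$$
Take the limit over $m_1<n_1<\dots<m_k<n_k$. It suffices to show that the $i$th term of the last sum has limit at most $\|a_i(f)\|_W$.

\emph{The limits in $n_k,\dots,n_i$.} Put $\vec n'=(n_1,\dots,n_{i-1})$ and $\vec m'=(m_1,\dots,m_{i-1})$. Let $\mu_t(\vec n')$, $c_t(\vec n')$ and $S_t(\vec n')$ be the limits of the corresponding objects, where sets converge pointwise. The $S_t(\vec n')$ are disjoint, and each is empty or a possibly infinite segment with minimum $t$. We still have $\sum_t\mu_t(\vec n')\le\sup\|f\|$, and the finite sums of $\sum_t c_t(\vec n')e_t^*$ have norm at most $1$. So the same formula defines a subadditive function $\Theta_{\vec n'}\le\|\cdot\|$. For finitely supported $x$, only the terms with $t\le\max\supp x$ matter, and thus $\Theta_{\vec n}(x)\to\Theta_{\vec n'}(x)$. By density this holds for all $x\in X$.

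\emph{The limit in $m_i$.} The terms of $\Theta_{\vec n'}$ are dominated by $\mu_t(\vec n')$, which does not depend on $m_i$. By \eqref{trace},
$$\lim_{m_i}\Theta_{\vec n'}\big(h_i(\vec m',m_i)\big)=\Psi_{\vec n'}\big(\alpha_i(\vec m')\big),\qquad
\Psi_{\vec n'}(a)=\sum_{b\in\Gamma}\min\big\{\nu_b(\vec n'),\ \gamma_b(\vec n')|a(b)|\big\}.$$
Here $(\nu_b,\gamma_b)=(\mu_t,c_t)$ if $S_t(\vec n')$ is an infinite segment of $b$, and $(\nu_b,\gamma_b)=(0,0)$ if there is no such $t$. By disjointness there is at most one such $t$. The function $\Psi_{\vec n'}$ is subadditive and at most $\|\cdot\|_W$.

\emph{The remaining limits.} We repeat the argument in $W$. Taking pointwise limits on $\Gamma$, write
$$\alpha_i(\vec m')=a_i(f)+\sum_{j<i}\beta_j(m_1,\dots,m_j),$$
where $\beta_j$ takes values in $W$ and tends to zero pointwise in its last variable. Fix $j<i$, and let $\bar\nu_b$ and $\bar\gamma_b$ be the limits of $\nu_b$ and $\gamma_b$ in $n_{i-1},\dots,n_j$. They depend only on $n_1,\dots,n_{j-1}$, and $\sum_b\bar\nu_b<\infty$. On $c_{00}(\Gamma)$ the functions $\Psi_{\vec n'}$ converge to
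$$\bar\Psi(a)=\sum_b\min\{\bar\nu_b,\bar\gamma_b|a(b)|\}.$$
The function $\bar\Psi$ is subadditive on $W$, and considering finite subsums shows that it is at most $\|\cdot\|_W$. By Lemma \ref{W}, the convergence holds on all of $W$. The next limit is in $m_j$, and domination by $\bar\nu$ gives $\lim_{m_j}\bar\Psi(\beta_j)=0$.

Thus each $\Psi_{\vec n'}(\beta_j)$ has iterated limit zero. Subadditivity now gives $\lim\Psi_{\vec n'}(\alpha_i(\vec m'))\le\|a_i(f)\|_W$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Lemma \ref{bc} gives (i)$\Rightarrow$(ii). The converse holds because a separable dual does not contain $c_0$. Under (i), Lemma \ref{cancel} and Proposition \ref{estimate} give
$$\|\Delta_2f\|_\U\le\delta(\Delta_2f)\le4\Lip(f),$$
which is (iii). By Theorem \ref{invariance} and Proposition \ref{Zd}, (iii) implies (iv) and (vi). Aharoni's theorem gives (iv)$\Rightarrow$(v). Each of (v) and (vi) clearly implies (i). \qed

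\section{The Kalton graphs in generalized James tree spaces}

Let $b(n)$ denote the $n$th node of a branch $b$, and call $n$ its \emph{level}. We begin with the counterexample to \cite[Theorem 31]{JKS}.

\begin{example}\label{counter}
Let $T$ be the binary tree, let $A=\{t_1,t_2,\dots\}$ be an infinite antichain, and let $(e_i)$ be the unit vector basis of
$$E=\ell_2(A)\oplus_\infty\ell_4(T\setminus A).$$
This space is superreflexive, so it does not contain the spaces $\ell_\infty^n$ uniformly. Choose branches $b_j\ni t_j$. Given $k$, put $N=2k$, let $l$ exceed the levels of $t_1,\dots,t_N$, and define
$$f(\vec n)=N^{-1/2}\sum_{j=1}^N\sum_{i=1}^ku_{b_j(l+n_i)}.$$
Let $y=f(\vec n)-f(\vec m)$ and $D=\dk(\vec n,\vec m)$. By \eqref{metric}, $|S(y)|\le DN^{-1/2}$ for every segment $S$. In a disjoint family, at most $N^2$ segments meet $\supp y$, and at most $N$ of these start in $A$. So both the $\ell_4$ part and the $\ell_2$ part of the norm are at most $D$. Conversely, the $N$ segments running from $t_j$ along $b_j$ to a suitable common level each have $|S(y)|\ge DN^{-1/2}/2$. Hence
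$$\tfrac12\dk(\vec n,\vec m)\le\|f(\vec n)-f(\vec m)\|\le\dk(\vec n,\vec m).$$
\end{example}

The example works because a vector supported far out in the tree can be normed by segments which start early. Its norming representatives in $E$ then need not be far out, contrary to what is used in the proof of \cite[Lemma 42]{JKS}.

We now state the general criterion. For $a\in c_{00}(\Gamma)$ put $u_n(a)=\sum_ba(b)u_{b(n)}$. For finitely supported $x$, and for $a_1,\dots,a_k\in c_{00}(\Gamma)$, put
$$\|x\|_\circ=\sup\Big\|\sum_jx(\max S_j)e_{\min S_j}\Big\|_E,\qquad
[a_1,\dots,a_k]=\lim_{\vec n}\Big\|\sum_{i=1}^ku_{n_i}(a_i)\Big\|_\circ ,$$
where the supremum is over finite families of disjoint finite segments. The bracket is a norm. It is monotone in the numbers $|a_i(b)|$, and it is unchanged when zero entries are inserted. Let $a^{\times m}$ denote $a$ repeated $m$ times, and define
$$\lambda(m)=\sup_N\ \inf\big\{[a_1^{\times m},\dots,a_N^{\times m}]:a_j\in c_{00}(\Gamma),\ \|a_j\|_W=1\big\}.$$
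This is nondecreasing in $m$ and may be infinite, with the convention $\inf\emptyset=\infty$. If $\jt(e_i)$ contains $c_0$, then it contains the Kalton graphs with uniformly bounded distortion. The next theorem covers all other cases.

\begin{theorem}\label{graphs}
Suppose $X=\jt(e_i)$ does not contain $c_0$.
\begin{enumerate}
\item[(i)] The Kalton graphs equi-coarsely embed into $X$ if and only if $\lambda(m)/m\to0$.
\item[(ii)] They embed into $X$ with uniformly bounded distortion if and only if $\lambda$ is bounded.
\end{enumerate}
\end{theorem}

Under the hypothesis of \cite[Theorem 31]{JKS} the criterion simplifies. That hypothesis says that the unit vector bases of $\ell_\infty^n$ are not uniformly equivalent to members of the asymptotic structure \cite{MMT} of $E$ with respect to $(e_i)$. For $a\in c_{00}(\Gamma)$ let
$$\tau(a)=\lim_{l\to\infty}\ \sup\Big\{\Big\|\sum_ba(b)e_{b(l_b)}\Big\|_E:l_b\ge l\text{ for all }b\Big\}.$$

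\begin{corollary}\label{corrected}
Suppose the asymptotic structure of $E$ does not contain the spaces $\ell_\infty^n$ uniformly. If there is $c>0$ such that
\begin{equation}\label{tail}
\tau(a)\ge c\|a\|_W\qquad\text{for all }a\in c_{00}(\Gamma),
\end{equation}
then the Kalton graphs do not equi-coarsely embed into $\jt(e_i)$. Otherwise they embed with uniformly bounded distortion.
\end{corollary}

Condition \eqref{tail} holds if $(e_i)$ is symmetric or if $T$ is a single branch. So the conclusions of \cite{JKS} for the classical James tree space and for $\J(e_i)$ are correct as stated.

\subsection{Reduction to additive maps}
We call $g(\vec n)=\sum_{i=1}^ku_{n_i}(a_i)$ the \emph{additive map} with coefficients $a_i\in c_{00}(\Gamma)$.

\begin{lemma}\label{additive}
For such a map the following hold whenever $n_1$ and $m_1$ are large enough.
\begin{enumerate}
\item[(a)] If $\vec n,\vec m$ are adjacent, then $\|g(\vec n)-g(\vec m)\|\le\|g(\vec n)\|_\circ+\|g(\vec m)\|_\circ$.
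\item[(b)] $\|g(\vec n)\|\le\big\|\sum_i|a_i|\big\|_W$.
\item[(c)] There is an interval $I\subseteq[1,k]$ with $|I|\ge\frac12\dk(\vec n,\vec m)$ and $\|g(\vec n)-g(\vec m)\|\ge\frac12\|\sum_{i\in I}a_i\|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\F=\bigcup_i\supp a_i$. Choose $l_0$ such that the nodes $b(l_0)$, $b\in\F$, are distinct, and let $n_1,m_1\ge l_0$. At levels $\ge l_0$ a segment meets at most one $b\in\F$, and we then say that it \emph{follows} $b$.

(a) Let $S$ follow $b$. A pair $b(n_i),b(m_i)$ contained in $S$ contributes zero to $S(g(\vec n)-g(\vec m))$. At most one pair has only $b(n_i)$ in $S$, and at most one has only $b(m_i)$ in $S$. Cutting the segments at these nodes bounds the two kinds of contribution by $\|g(\vec n)\|_\circ$ and $\|g(\vec m)\|_\circ$.

(b) Put $A=\sum|a_i|$. Take disjoint segments $S_j$ and $c_j\ge0$ with $\|\sum c_je^*_{\min S_j}\|\le1$. For each branch $b$ that is followed, let $j(b)$ maximize $c_j$ among the segments following $b$. Then
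$$\sum_jc_j|S_j(g(\vec n))|\le\sum_bc_{j(b)}A(b).$$
The tails of the branches $b$ starting at $\min S_{j(b)}$ are disjoint, since below level $l_0$ they agree with the distinct segments $S_{j(b)}$. So the right side is at most $\|A\|_W$.

(c) For each interval $I$, fix disjoint infinite segments which give at least half the norm of $\sum_{i\in I}a_i$. Let $n_1,m_1$ exceed all their starting levels. By \eqref{metric} there is a level $l$ at which $|\vec n\cap[1,l]|$ and $|\vec m\cap[1,l]|$ differ by at least $\frac12\dk(\vec n,\vec m)$. Let $I$ consist of the indices counted by exactly one of them, and cut the corresponding segments at level $l$.
\end{proof}

\begin{prop}\label{approx}
Suppose $X=\jt(e_i)$ does not contain $c_0$, and let $f:[\N]^k\to X$ be $1$-Lipschitz. There is an additive map $g$ with $[a_1,\dots,a_k]\le4$ and $\|f-f_0-g\|_\U<10$.
\end{prop}

\begin{proof}
By Lemma \ref{W} there is a finite $\F\subseteq\Gamma$ such that $a_i=a_i(f)1_\F$ satisfy $\sum_i\|a_i(f)-a_i\|_W<1$. Let $g$ be the additive map with these coefficients. Then $g_0=0$ and $a_i(g)=a_i$.

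To estimate the bracket, consider tuples
$$n_1<p_1<r_1<q_1<\dots<n_k<p_k<r_k<q_k .$$
Put $y=f(\vec p\,)-f(\vec q\,)$, so $\|y\|\le1$, and let $V_{i,b}=\{b(l):n_i<l\le r_i\}$. We claim that $\lim V_{i,b}(y)=a_i(b)$ for $b\in\F$. In $V_{i,b}(f(\vec p\,))$, the limits down to $r_i$ give the sum of $f_{i-1}+h_i$ over the tail of $b$ beyond level $n_i$. By \eqref{trace}, the limits in $p_i$ and $n_i$ then give $\alpha_i(b)$, and the remaining ones give $a_i(b)$. In $V_{i,b}(f(\vec q\,))$ we get only a tail sum of $f_{i-1}$, which tends to zero with $n_i$. This proves the claim.

Let $n_1$ be so large that the branches in $\F$ have separated. Let $S_j$ be disjoint segments ending at nodes $b_j(n_{i_j})$, with $b_j\in\F$. Extend $S_j$ by adding $V_{i_j,b_j}$. Two extended segments can meet only if they belong to the same branch and are consecutive on it. So they split into two families of disjoint segments. Applying \eqref{sub} to each family gives
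$$\|g(\vec n)\|_\circ\le4\|y\|+\sum_{i\le k}\sum_{b\in\F}|V_{i,b}(y)-a_i(b)|.$$
Hence $[a_1,\dots,a_k]\le4$. Lemma \ref{additive}(a) now gives $\delta(g)\le8$, so $\delta(f-f_0-g)\le9$. Apply Proposition \ref{estimate} to $f-f_0-g$.
\end{proof}

\subsection{Proofs of Theorem \ref{graphs} and Corollary \ref{corrected}}

\begin{proof}[Proof of Theorem \ref{graphs}]
\emph{Necessity.} Suppose that for every $k$ there is a $1$-Lipschitz $f:[\N]^k\to X$ with $\|f(\vec n)-f(\vec n')\|\ge\rho(\dk(\vec n,\vec n'))$. We show that
\begin{equation}\label{compression}
\lambda(m)\le32\,m/\rho(m)\qquad\text{whenever }\rho(m)\ge40.
\end{equation}
After rescaling the embeddings, this gives necessity in both (i) and (ii).

Let $k=Nm$, and take $g$ from Proposition \ref{approx}. Choose an infinite $M$ on which $\|f-f_0-g\|<10$ and Lemma \ref{additive} applies. Split $[1,k]$ into intervals $I_1<\dots<I_N$ of length $m$, and put $A_j=\sum_{i\in I_j}|a_i|$. Take two tuples from $M$ which agree outside the positions $I_j$ and whose parts in those positions are successive. They are at distance $m$. Lemma \ref{additive}(b), applied to $(a_i)_{i\in I_j}$, gives
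$$\rho(m)\le20+2\|A_j\|_W,\qquad\text{so}\qquad\|A_j\|_W\ge\rho(m)/4.$$
Set $a_i=0$ for $i\notin[1,k]$. For $i\in I_j$ we have $A_j\le\sum_{|l|<m}|a_{i+l}|$. Each shifted sequence $(|a_{i+l}|)_{i\le k}$ has bracket at most $4$. Hence $[A_1^{\times m},\dots,A_N^{\times m}]\le8m$. Normalizing the $A_j$ proves \eqref{compression}.

\emph{Sufficiency in (i).} Choose $m_1<m_2<\cdots$ with $\lambda(m_r)<4^{-r}m_r$, and fix $k$. For each $r\le k$, the definition of $\lambda$ gives norm one vectors $a_1^r,\dots,a_k^r$, constant on consecutive blocks of length $m_r$, with bracket less than $4^{-r}m_r$. Taking absolute values, we may assume they are nonnegative. Put
$$a_i=\sum_{r\le k}2^rm_r^{-1}a_i^r .$$
Then $[a_1,\dots,a_k]<1$. By Lemma \ref{additive}(a), the additive map $g$ is $2$-Lipschitz on some $[M]^k$, on which we may assume that (c) also holds. If $\dk(\vec n,\vec n')\ge4m_r$, then $r\le k$ and the interval $I$ in (c) contains a whole block of length $m_r$. By positivity $\|\sum_{i\in I}a_i\|_W\ge2^r$, so $\|g(\vec n)-g(\vec n')\|\ge2^{r-1}$. These bounds do not depend on $k$.

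\emph{Sufficiency in (ii).} If $\sup_m\lambda(m)<C$, choose $a$ with $\|a\|_W=1$ and $[a^{\times k}]<C$. By Lemma \ref{additive}, on some $[M]^k$ the corresponding additive map multiplies distances by factors between $1/4$ and $2C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corrected}]
The hypothesis implies that the unconditional basis $(e_i)$ is boundedly complete. By \cite{BHO} so is the node basis, and Theorem \ref{graphs} applies.

Let $a\in c_{00}(\Gamma)$, and take a level $l\le n_1$ at which the branches in $\supp a$ have separated. Consider disjoint segments ending in the support of $\sum_{i\le k}u_{n_i}(a)$. Those starting at levels $\le l$ extend to disjoint infinite segments, so they contribute at most $\|a\|_W$. Group the others by their final level. Letting $l\to\infty$ gives
$$[a^{\times k}]\le\|a\|_W+k\,\tau(a).$$
So if \eqref{tail} fails for every $c$, then $\lambda\le1$, and the graphs embed with uniformly bounded distortion.

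Now suppose \eqref{tail} holds and the graphs embed equi-coarsely. Then $\lambda(1)<C$ for some finite $C$. Given $N$, choose $a_1,\dots,a_N$ of norm one with $[a_1,\dots,a_N]<C$. For each $j$ and $p$ choose
$$y_p^j=\sum_ba_j(b)e_{b(l_b)}\quad\text{with all }l_b\ge p\text{ and }\|y_p^j\|_E>c/2 .$$
For almost all $p_1<n_1<\dots<p_N<n_N$, the levels $l_b$ used in $y_{p_j}^j$ lie in $[p_j,n_j]$, and the segments from $b(l_b)$ to $b(n_j)$ are disjoint. Thus
$$\Big\|\sum_jy_{p_j}^j\Big\|_E\le\Big\|\sum_ju_{n_j}(a_j)\Big\|_\circ<C .$$
So the left side is less than $C$ for all $\vec p$ from some infinite set. The vectors $y_{p_j}^j$ can be chosen successively and arbitrarily far out. By unconditionality, their normalizations are $2C/c$-equivalent to the unit vector basis of $\ell_\infty^N$. Since $N$ is arbitrary, this contradicts the hypothesis on $E$.
\end{proof}

\begin{remark}
In general the two parts of Theorem \ref{graphs} differ. Let $T$ be a disjoint union of branches $b_{N,j}$, $1\le j\le N<\infty$. Let $E=(\sum_N\ell_\infty^N(\ell_2))_{\ell_2}$, with one copy of $\ell_2$ along each branch. Then $[a^{\times m}]=\sqrt m\,\|a\|_W$, so $\lambda(m)\ge\sqrt m$. Taking $a_j=1_{\{b_{N,j}\}}$ gives equality. Thus the graphs embed into $\jt(e_i)=(\sum_N\ell_\infty^N(\J))_{\ell_2}$ equi-coarsely, but not with uniformly bounded distortion.
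\end{remark}

\section{Further questions}

Some hypothesis on $X$ is needed in Corollary \ref{rigidity}, because $\ell_1$ coarsely embeds into $\ell_2$. We do not know whether nontrivial type can be replaced as follows.

\begin{Question}
Suppose all iterated duals of $X$ are separable, and $X$ coarsely embeds into a space $\jt(e_i)$ which does not contain $c_0$. Must $X^{**}/X$ be reflexive?
\end{Question}

Theorem \ref{degree} also suggests a possible recursion.

\begin{Question}
If $X^{**}/X$ has $\Q^{(d)}$, does $X$ have $\Q^{(d+1)}$?
\end{Question}

\begin{thebibliography}{BLPP}
\bibitem[A]{A} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.
\bibitem[BHO]{BHO} S. F. Bellenot, R. Haydon and E. Odell, \emph{Quasi-reflexive and tree spaces constructed in the spirit of R. C. James}, Contemp. Math. 85 (1989), 19--43.
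\bibitem[BP]{BP} C. Bessaga and A. Pe{\l}czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. 17 (1958), 151--164.
\bibitem[BLPP]{BLPP} B. M. Braga, G. Lancien, C. Petitjean and A. Proch\'azka, \emph{On Kalton's interlaced graphs and nonlinear embeddings into dual Banach spaces}, arXiv:1909.12132.
\bibitem[BS]{BS} A. Brunel and L. Sucheston, \emph{On $J$-convexity and some ergodic super-properties of Banach spaces}, Trans. Amer. Math. Soc. 204 (1975), 79--90.
\bibitem[DJL]{DJL} W. J. Davis, W. B. Johnson and J. Lindenstrauss, \emph{The $\ell_1^n$ problem and degrees of non-reflexivity}, Studia Math. 55 (1976), 123--139.
\bibitem[FOSZ]{FOSZ} D. Freeman, E. Odell, B. Sar\i\ and B. Zheng, \emph{On spreading sequences and asymptotic structures}, Trans. Amer. Math. Soc. 370 (2018), 6933--6953.
\bibitem[JKS]{JKS} S. Jackson, C. Krause and B. Sar\i, \emph{On coarse geometry of separable dual Banach spaces}, arXiv:2501.01561. Statement numbers refer to the arXiv text.
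\bibitem[K]{K} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007), 393--414.
\bibitem[LPP]{LPP} G. Lancien, C. Petitjean and A. Proch\'azka, \emph{On the coarse geometry of James spaces}, Canad. Math. Bull. 63 (2020), 77--93; arXiv:1805.05171.
\bibitem[MMT]{MMT} B. Maurey, V. D. Milman and N. Tomczak-Jaegermann, \emph{Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. 77 (1995), 149--175.
\bibitem[S]{S} B. Sar\i, \emph{A coarse-Lipschitz embedding of $c_0$ into a separable dual Banach space}, arXiv:2608.04117.
\end{thebibliography}

\end{document}
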